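\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\def\real{{\mathbb R}}
\def\PP{\mathcal{P}}
\def\LL{\mathcal{L}}
\def\BB{\mathcal{B}}
\def\YY{\mathcal{Y}}
\def\QQ{\mathbb{Q}}
\def\w{\mathbf{w}}
\def\vv{\mathbf{v}}
\def\osc{\operatorname{osc}}
\def\dist{\operatorname{dist}}
\def\al{\alpha}
\def\be{\beta}
\def\vep{\varepsilon}
\def\om{\omega}
\def\la{\lambda}
\def\La{\Lambda}
\def\ka{\kappa}

\begin{document}

\title[Typical points under transversality alone]
{Typical points and invariance principles for transversal families of piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37E05; Secondary: 37A05, 60F17.}

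\begin{abstract}
Let $T_a$, $a\in I$, be a family of piecewise $C^{1+\al}$ expanding maps of $[0,1]$, and let $X:I\to[0,1]$ be $C^1$. We prove that $X(a)$ is typical for an ergodic absolutely continuous invariant measure of $T_a$ at almost every parameter where the derivatives $D_aT_a^j(X(a))$, $j\ge0$, are defined and unbounded. Nothing is assumed about the symbolic dynamics, the invariant densities, mixing, or the number of ergodic components. Under the same hypothesis, the Birkhoff sums of a piecewise H\"older function along the orbit of $X(a)$ satisfy an almost sure invariance principle on the parameter space with error $O(\log^2n)$. For $C^\infty$ families it suffices that the derivatives of some order be unbounded. As an application we determine all analytic maps $X:(1,\infty)\to(0,1)$ which are almost surely typical for the $\be$-transformations.
\end{abstract}

\maketitle

\section{Introduction}

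Let $T_a:[0,1]\to[0,1]$ be piecewise expanding maps depending on a parameter $a$ in an interval $I$. A point $x$ is {\em typical} for a measure $\mu$ if
$$
\frac1n\sum_{j=0}^{n-1}\delta_{T_a^j(x)}\longrightarrow\mu\qquad\text{in the weak-$*$ topology.}
$$
When $a$ is fixed, Lebesgue almost every point is typical for one of the finitely many ergodic absolutely continuous invariant probability measures (a.c.i.p.) of $T_a$. This gives no information on a point prescribed in advance, such as the image of a turning point. We therefore fix a $C^1$ map $X:I\to[0,1]$, put $x_j(a)=T_a^j(X(a))$, and let the parameter vary. Some non-degeneracy is needed, since $X(a)$ could follow a periodic point. Call $a$ {\em transversal} if the orbit of $X(a)$ avoids the partition points of $T_a$ and the sequence $x_j'(a)$ is unbounded. Our first result, Theorem~\ref{t.main}, is that nothing else is needed.

\begin{center}
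{\em For a.e.\ transversal $a$, $X(a)$ is typical for an ergodic a.c.i.p.\ $\mu_a$ of $T_a$.}
\end{center}

For particular families with constant slope, such statements are due to Schmeling \cite{schmeling}, Bruin \cite{bruin}, and Faller and Pfister \cite{fp}. The first general criterion is the main theorem of Schnellmann \cite{s1}, which builds on an idea of Benedicks and Carleson \cite{bc}. Besides a uniform version of transversality (condition~(I) there), it requires a unique a.c.i.p.\ with continuously varying support, uniform bounds on the densities (condition~(II)), and symbolic dynamics which increases with $a$ (condition~(III)). Persson \cite{persson} exchanged the last two conditions for a covering property and a lower bound on the images of the branches in terms of the slopes. In \cite{s2} Schnellmann proved typicality, and an almost sure invariance principle (ASIP) with error $O(n^\gamma)$, $\gamma>2/5$, under a third set of hypotheses. These include mixing, a uniform Lasota--Yorke inequality, and a subexponential bound on
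\begin{equation}
\label{eq.intro}
\sum_{\om}\frac1{\sup_\om|x_n'|},
\end{equation}
where $\om$ runs through the intervals of smooth monotonicity of $x_n$. Whether this bound follows from the other hypotheses is left open there. To our knowledge these three papers contain the most general results for piecewise expanding families.

We remove all the additional hypotheses, for the ASIP as well as for typicality, and we improve the error. For a piecewise H\"older function $\varphi$ we obtain
$$
\sum_{j=0}^{n-1}\Big(\varphi(x_j(a))-\int\varphi\,d\mu_a\Big)=\sigma_aW(n)+O(\log^2n)\qquad\text{almost surely},
$$
where $W$ is a Brownian motion. This is the error which Cuny, Dedecker, Korepanov and Merlev\`ede \cite{cdkm} obtained for a single map. We deduce it from their result by a transfer principle, Theorem~\ref{t.asip}, which carries any polylogarithmic error from the phase space to the parameter space without loss. Finally, in smooth families transversality itself can be weakened. Outside a set of Hausdorff dimension zero, it holds as soon as $x_j^{(k)}(a)$ is unbounded in $j$ for some $k$ (Theorem~\ref{t.order}).

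Let us outline the method. The constants attached to $T_a$ need not be locally uniform in $a$. So we do not work on intervals, but split $I$ into countably many sets $E$, possibly very irregular, on which these constants are the same and so are the admissible words of one fixed length. (For the density bounds, passing to subsets was suggested by Persson; see the remark following condition~(II) in \cite{s1}.) The main observation is that the sum \eqref{eq.intro}, restricted to those $\om$ which meet $E$, is {\em bounded} in $n$. Consequently $x_j(a)$ approaches the partition points only slowly. The orbit segment from time $n$ to time about $n^{1+\ka}$ is then shadowed by an orbit of one fixed map, and the assignment of the shadowing point to the parameter is injective and almost measure preserving. This replaces condition~(III) of \cite{s1}.

Section~\ref{s.model} contains the statements and Sections~\ref{s.proof}--\ref{s.order} their proofs. In Section~\ref{s.examples} we prove the following two applications. The ASIP holds in both.

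\subsection{$\be$-transformations}
Let $T_\be(x)=\be x\bmod1$, $\be>1$, and let $\mu_\be$ be its unique a.c.i.p. By \cite{s1}, non-decreasing $C^1$ maps $X>0$ are almost surely typical, while $X(\be)=1/\be$ never is. Among analytic maps the only obstructions are the powers of this example.

\begin{Thm}
\label{t.beta}
Let $X:(1,\infty)\to(0,1)$ be real analytic. Then $X(\be)$ is typical for $\mu_\be$ for a.e.\ $\be>1$ if and only if $X$ is none of the functions $\be^{-j}$, $j\ge1$.
\end{Thm}

\subsection{Monotone families}
In the next statement the slopes may be arbitrarily close to $1$, and the maps need not be transitive.

\begin{Thm}
\label{t.translation}
Let $f:[0,1]\to\real$ be $C^{1+\al}$ with $f'>1$, and let $T_a(x)=f(x)+a\bmod1$. For every $x\in[0,1]$ and a.e.\ $a\in\real$, the point $x$ is typical for an ergodic a.c.i.p.\ of $T_a$.
\end{Thm}

\section{The families and the main statements}
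\label{s.model}

\subsection{Preliminaries}
Let $I$ be an open interval, and fix $0<\al\le1$, $L\ge1$ and $1<\la\le\La$. We consider maps $T_a:[0,1]\to[0,1]$, $a\in I$, with the following properties.
\begin{itemize}
\item[(i)] The partition points $0=b_0(a)<b_1(a)<\dots<b_p(a)=1$ are $L$-Lipschitz functions of $a$.
\item[(ii)] On each region $\Omega_i=\{(a,x)\ ;\ b_{i-1}(a)<x<b_i(a)\}$ the map $(a,x)\mapsto T_a(x)$ is $C^1$, its $x$-derivative $T_a'(x)$ is $\al$-H\"older in $(a,x)$, and
$$
\la\le|T_a'(x)|\le\La,\qquad|\partial_aT_a(x)|\le L.
$$
\end{itemize}
We write $B(a)=\{b_0(a),\dots,b_p(a)\}$, $M=L/(\la-1)$ and $\mu(\varphi)=\int\varphi\,d\mu$. Lebesgue measure is denoted by $|\cdot|$. Throughout, $X:I\to[0,1]$ is $C^1$.

\begin{Rem}
For Theorems~\ref{t.main} and~\ref{t.asip} it is enough that these assumptions hold near almost every parameter, with local constants. This covers the models of \cite{s1} and \cite{s2}. (In \cite{s1}, $T_a'(x)$ is Lipschitz in $a$, so $\partial_aT_a(x)$ is Lipschitz in $x$ and hence jointly continuous.)
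\end{Rem}

As in \cite{s2}, observables are taken from Keller's space $V_\al$ \cite{keller}. Let $\osc(\psi,\vep,x)$ be the essential oscillation of $\psi$ on $(x-\vep,x+\vep)\cap[0,1]$. Then $V_\al$ is defined by the norm
$$
\|\psi\|=\|\psi\|_{L^1}+\sup_{\vep>0}\vep^{-\al}\int_0^1\osc(\psi,\vep,x)\,dx.
$$
It contains the piecewise $\al$-H\"older functions (always with finitely many pieces), and we have $\|\psi\|_\infty\le\|\psi\|$ and $\|\psi_1\psi_2\|\le C\|\psi_1\|\|\psi_2\|$. We use the representative whose value at $x$ is the upper limit of the averages over small intervals around $x$. Then
\begin{equation}
\label{eq.osc}
|\psi(x')-\psi(x'')|\le\osc(\psi,\vep,x)\qquad\text{for all }x',x''\in(x-\vep,x+\vep)\cap[0,1].
\end{equation}
By Lemma~\ref{l.basic} below, any other bounded representative gives the same results.

For an ergodic a.c.i.p.\ $\mu$ of a map $T=T_a$ and for $\varphi\in V_\al$, define $\sigma=\sigma(T,\mu,\varphi)\ge0$ by $\sigma^2=\lim n^{-1}\operatorname{Var}_\mu(\sum_{j<n}\varphi\circ T^j)$. A {\em rate} is a function $r:[2,\infty)\to(0,\infty)$ such that $r(t)/\log t$ is non-decreasing. We say that $(T,\mu,\varphi)$ {\em satisfies the ASIP with rate $r$} if some probability space carries a point $Y$ with law $\mu$ and i.i.d.\ standard Gaussian variables $\xi_0,\xi_1,\dots$ such that
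\begin{equation}
\label{eq.phaseasip}
\sum_{j<n}\big(\varphi(T^jY)-\mu(\varphi)-\sigma\xi_j\big)=O(r(n))\qquad\text{almost surely}.
\end{equation}
In almost sure statements the implied constant may be random.

\subsection{Partitions}
For a word $w=w_0\dots w_{n-1}$ in the symbols $1,\dots,p$, we define the {\em cylinders} in the phase space and in the parameter space by
\begin{align*}
Z_w(a)&=\{x\ ;\ (a,T_a^j(x))\in\Omega_{w_j},\ 0\le j<n\},\\
I_w&=\{a\ ;\ (a,x_j(a))\in\Omega_{w_j},\ 0\le j<n\}.
\end{align*}
For fixed $a$ and $n$, the non-empty $Z_w(a)$ are disjoint open intervals which cover $[0,1]$ up to a finite set. The set $I_w$ is open and $x_n$ is $C^1$ on it. Let $\PP_n$ be the collection of the non-empty $I_w$ with $w$ of length $n$.

A parameter $a$ is {\em regular} if $x_j(a)\notin B(a)$ for all $j\ge0$. It then has an itinerary $\w=w_0w_1\dots$, and all the derivatives $x_j'(a)$ exist. It is {\em transversal} if it is regular and $\sup_j|x_j'(a)|=\infty$. To study the orbit of a partition point, one takes for $X$ a one-sided iterate of that point.

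\subsection{Main statements}

\begin{Thm}
\label{t.main}
Assume (i) and (ii). For Lebesgue almost every transversal parameter $a$, the point $X(a)$ is typical for an ergodic a.c.i.p.\ $\mu_a$ of $T_a$.
\end{Thm}

Condition~(I) of \cite{s1} makes all but countably many parameters transversal. Thus the main theorem of \cite{s1} is true without its conditions~(II) and~(III) and without its property~(iii).

\begin{Thm}
\label{t.asip}
Assume (i) and (ii). Let $\varphi\in V_\al$, and suppose that $(T_a,\mu,\varphi)$ satisfies the ASIP with rate $r$ for each $a$ and each ergodic a.c.i.p.\ $\mu$ of $T_a$. Let $\vep>0$, and let $P$ be an absolutely continuous probability measure carried by the transversal parameters. Then some probability space carries a parameter $a$ with law $P$ and i.i.d.\ standard Gaussian variables $\xi_j$ such that, with $\sigma_a=\sigma(T_a,\mu_a,\varphi)$,
\begin{equation}
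\label{eq.asip}
\sum_{j<n}\big(\varphi(x_j(a))-\mu_a(\varphi)-\sigma_a\xi_j\big)=O\big(r(n^{1+\vep})\big)\qquad\text{almost surely}.
\end{equation}
\end{Thm}

The hypothesis involves no uniformity in $a$, and it is verified in Lemma~\ref{l.app}. Since $\al$ may be decreased, we obtain the following unconditional statement.

\begin{Cor}
\label{c.asip}
Assume (i) and (ii). For piecewise H\"older $\varphi$, the conclusion of Theorem~\ref{t.asip} holds with error $O(\log^2n)$. For $\varphi\in V_\al$ it holds with error $O(n^\gamma)$ for any given $\gamma>1/4$. In particular, for a.e.\ transversal $a$,
$$
\limsup_{n\to\infty}\frac1{\sqrt{2n\log\log n}}\sum_{j<n}\big(\varphi(x_j(a))-\mu_a(\varphi)\big)=\sigma_a.
$$
\end{Cor}

We do not claim that $\log^2n$ is optimal. For a single map the error $O(\log n)$ is conjectured in \cite{cdkm}, and Theorem~\ref{t.asip} would carry it over to families.

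We call the family {\em smooth} (resp.\ {\em analytic}) if $X$ is $C^\infty$ (resp.\ real analytic) and each branch has an extension of that class to a neighbourhood of the closure of $\Omega_i$ in $I\times\real$. The {\em order} $k(a)$ of a regular parameter is then the least $k\ge1$ with $\sup_j|x_j^{(k)}(a)|=\infty$, and $k(a)=\infty$ if there is no such $k$.

\begin{Thm}
\label{t.order}
In a smooth family the set $\{a\ ;\ 2\le k(a)<\infty\}$ has Hausdorff dimension zero. Hence ``transversal'' can be replaced by ``of finite order'' in the three statements above.

In an analytic family, if $k(a)=\infty$, then the germs at $a$ of all the $x_j$ extend analytically to one common neighbourhood of $a$, with derivatives bounded uniformly in $j$.
\end{Thm}

In the last case the proof shows that $X$ is just the continuation of the point $X(a)$ with its itinerary held fixed. The example of a periodic point shows that such parameters have to be left out.

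\section{Proof of Theorem~\ref{t.main}}
\label{s.proof}

\subsection{A reduction}
\label{ss.reduction}
If $a_0$ is transversal, then $|x_{j_0}'|>M+2L$ near $a_0$ for some $j_0$. Countably many such neighbourhoods cover the transversal parameters, and replacing $X$ by $x_{j_0}$ changes Birkhoff sums by a bounded amount. We may therefore assume that
\begin{equation}
\label{eq.normal}
I\text{ and }X'\text{ are bounded},\qquad|X'|\ge M+2L\quad\text{on }I.
\end{equation}
On the elements $\om$ of $\PP_n$ we set
$$
D_n(a)=|(T_a^n)'(X(a))|,\qquad\rho_n(a)=\frac{x_n'(a)}{(T_a^n)'(X(a))},\qquad z(\om)=\sup_\om\frac1{D_n}.
$$
The first part of the next lemma is the computation of \cite[Section~2.4]{s1}.

\begin{Lem}
\label{l.basic}
Assume \eqref{eq.normal}.
\begin{itemize}
\item[a)] We have $2L\le|\rho_n|\le C$. At regular parameters $\rho_n$ has a limit $\rho$, and $|\rho_n-\rho|\le M\la^{-n}$.
\item[b)] The elements of $\PP_n$ are intervals of length at most $\la^{-n}$, and they cover $I$ up to a finite set.
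\item[c)] If $a,a'\in\om\in\PP_n$, then $|\log D_n(a)-\log D_n(a')|\le C|x_n(a)-x_n(a')|^\al$. Moreover $C^{-1}|\om|\le z(\om)|x_n(\om)|\le C|\om|$.
\end{itemize}
\end{Lem}

\begin{proof}
By the chain rule, $\rho_n=X'+\sum_{j<n}(\partial_aT_a)(x_j)/(T_a^{j+1})'(X)$, and the $j$-th term is at most $L\la^{-j-1}$ in modulus. This gives a).

Suppose that $I_w\in\PP_n$ is an interval. On it $|x_n'|\ge2L\la^n$, which bounds its length and makes each function $x_n-b_i$ strictly monotone. So the sets $I_{wi}$ are intervals which cover $I_w$ up to a finite set, and b) follows by induction.

For $j\le n$ we have $|x_j'|\le C\la^{j-n}|x_n'|$ on $\om$, by a). Hence
$$
|a-a'|+|x_j(a)-x_j(a')|\le C\la^{j-n}|x_n(a)-x_n(a')|.
$$
Summing the H\"older estimates for $\log|T_a'(x_j(a))|$ gives the first part of c). The second follows from $|x_n(\om)|=\int_\om|\rho_n|D_n\,da$.
\end{proof}

We will use the measure $d\nu=|\rho(a)|\,da$ on $I$, which is comparable to Lebesgue measure.

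\subsection{A single map}
Let $T=T_a$ and let $\LL$ be its transfer operator. By \cite[Theorems~3.3 and~3.5]{keller}, $\LL$ is quasi-compact and power bounded on $V_\al$, and its peripheral eigenvalues are roots of unity. We use this in the following form. There are finitely many ergodic a.c.i.p.'s $\mu_1,\dots,\mu_s$, with densities $h_i\in V_\al$. The sets $\BB_i$ of $\mu_i$-typical points, called the {\em basins}, cover almost all of $[0,1]$. There are integers $q,K$ and a rational $\theta\in(0,1)$ such that
\begin{equation}
\label{eq.spectral}
\|\LL^n\psi\|\le K\|\psi\|,\qquad
\Big\|\frac1q\sum_{j=n}^{n+q-1}\LL^j\psi-\sum_{i=1}^s\Big(\int_{\BB_i}\psi\Big)h_i\Big\|\le K\theta^n\|\psi\|
\end{equation}
for all $n\ge0$ and $\psi\in V_\al$. Since $\int(h_i-\osc(h_i,\vep,\cdot))>0$ for small $\vep$, the density $h_i$ is a.e.\ positive on some interval $R_i$ with rational endpoints. Thus $R_i\subset\BB_i$ up to a null set.

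Let $f$ be bounded, with $\mu_i(f)\int_{\BB_i}\psi=0$ for all $i$. Grouping the terms in blocks of length $q$, we get from \eqref{eq.spectral}
\begin{equation}
\label{eq.sums}
\Big|\sum_{l=n}^{n'}\int f\,\LL^l\psi\Big|\le C\|f\|_\infty\big(\theta^n\|\psi\|+\|\psi\|_{L^1}\big),\qquad n'\ge n\ge0.
\end{equation}
For $\varphi\in V_\al$, let $\bar\varphi$ be the invariant function equal to $\mu_i(\varphi)$ on $\BB_i$, and let $f=\varphi-\bar\varphi$. Then
$$
\int f\circ T^j\cdot f\circ T^{j+l}=\int f\,\LL^l(\varphi\LL^j1)-\int\bar\varphi f\,\LL^l(\LL^j1),
$$
and both $f$ and $\bar\varphi f$ have mean zero for every $\mu_i$. So \eqref{eq.sums} yields
\begin{equation}
\label{eq.variance}
\int_0^1\Big(\frac1m\sum_{j<m}\varphi\circ T^j-\bar\varphi\Big)^2dy\le\frac Cm,\qquad m\ge1,
\end{equation}
where $C$ depends only on $q,K,\theta$ and $\|\varphi\|$.

\subsection{Uniform sets of parameters}
Let $N\ge1$. We call a set $E\subset I$ {\em $N$-uniform} if the following data can be chosen to be the same for all $a\in E$:
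\begin{itemize}
\item the set of words $u$ of length $N$ with $Z_u(a)\ne\emptyset$, and for each such word a rational point $c_u\in Z_u(a)$;
\item the numbers $s,q,K,\theta$ and the intervals $R_1,\dots,R_s$.
\end{itemize}
These data range over a countable set, so $I$ is a countable union of $N$-uniform sets. We will never need them to be measurable.

Fix $N$ with $\la^N\ge6$ and an $N$-uniform set $E$. Constants may now depend on $E$. For $a\in E$, let $\mu_{a,i}$ be the ergodic a.c.i.p.\ of $T_a$ belonging to $R_i$. Let $\PP_n^E$ consist of the elements of $\PP_n$ which meet $E$, and let $U_n$ be their union. The sets $U_n$ decrease and contain all regular points of $E$. For $\om\in\PP_n^E$ we choose $a_\om\in\om\cap E$ and write $T_\om=T_{a_\om}$. Finally we fix $0<\ka\le1/3$ and put
$$
m=m(n)=\lfloor n^{1+\ka}\rfloor.
$$
The next two statements are proved in Section~\ref{s.key}.

\begin{Prop}
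\label{p.main}
For all large $n$ there are a Borel set $G_n\subset U_n$ of regular parameters, a Borel map $y_n:G_n\to[0,1]$, and probability densities $\psi_\om$ on $[0,1]$, $\om\in\PP_n^E$, with the following properties.
\begin{itemize}
\item[a)] $\nu(U_{n+m}\setminus G_n)\le Cn^{-2}$.
\item[b)] If $\om=I_w\in\PP_n^E$, $I_{wu}\in\PP_{n+m}$ and $a\in G_n\cap I_{wu}$, then $y_n(a)\in Z_u(a_\om)$ and
$$
|T_\om^j(y_n(a))-x_{n+j}(a)|\le M\la^{-n},\qquad0\le j\le m.
$$
\item[c)] The image of $\nu|_{G_n\cap\om}$ under $y_n$ is at most $(1+1/n)\nu(\om)\psi_\om(y)\,dy$.
\item[d)] $\sum_\om\nu(\om)\|\psi_\om\|\le C$, and $\|\psi_\om\|\le n^5$ whenever $\om$ meets $G_n$.
\end{itemize}
\end{Prop}

\begin{Lem}
\label{l.stable}
For $\varphi\in V_\al$ and $1\le i\le s$, the functions $a\mapsto\mu_{a,i}(\varphi)$ and $a\mapsto\sigma(T_a,\mu_{a,i},\varphi)$ are H\"older continuous on $E$.
\end{Lem}

\subsection{End of the proof}
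\label{ss.end}
By parts c) and d) of the proposition, for any measurable functions $f_\om\ge0$,
\begin{equation}
\label{eq.switch}
\sum_{\om\in\PP_n^E}\int_{G_n\cap\om}f_\om\circ y_n\,d\nu\le C\max_\om\int_0^1f_\om\,dy.
\end{equation}
In particular, for a.e.\ $a\in G_n\cap\om$ the point $y_n(a)$ lies in a basin of $T_\om$. We call the index of this basin $i_n(a)$. If $\varphi$ is Lipschitz, then \eqref{eq.variance} and \eqref{eq.switch} give
$$
\sum_\om\int_{G_n\cap\om}\Big(\frac1m\sum_{j<m}\varphi(T_\om^jy_n(a))-\mu_{a_\om,i_n(a)}(\varphi)\Big)^2d\nu(a)\le\frac C{m(n)},
$$
which is summable in $n$. So is the bound in a). Hence, for all $a\in E$ outside a null set, $a\in G_n$ for large $n$ and the integrand tends to zero. We can arrange this for a countable family of Lipschitz functions which is dense in $C^0([0,1])$.

By b) we may replace $T_\om^jy_n(a)$ by $x_{n+j}(a)$, and then by $x_j(a)$ because $n/m\to0$. By Lemma~\ref{l.stable} and $|a-a_\om|\le\la^{-n}$ we may replace $a_\om$ by $a$. Thus
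$$
\frac1{m(n)}\sum_{j<m(n)}\delta_{x_j(a)}-\mu_{a,i_n(a)}\longrightarrow0
$$
in the weak-$*$ topology. Since $m(n+1)/m(n)\to1$, the empirical measures at the times between $m(n)$ and $m(n+1)$ differ from one another by $o(1)$ in total variation. The measures $\mu_{a,1},\dots,\mu_{a,s}$ are distinct, so $i_n(a)$ is eventually equal to some $i$, and $X(a)$ is typical for $\mu_a=\mu_{a,i}$. Taking the union over the countably many sets $E$ proves Theorem~\ref{t.main}.\qed

\section{Counting parameter intervals, and shadowing by a fixed map}
\label{s.key}

\begin{Lem}
\label{l.three}
If $E$ is $N$-uniform, there is $\delta>0$ such that a set of diameter less than $\delta$ meets $\bigcup_{a\in E}Z_u(a)$ for at most three words $u$ of length $N$.
\end{Lem}

\begin{proof}
List the points $c_u$ as $c_1<\dots<c_k$, let $\delta$ be the least distance between them, and put $c_0=-\infty$, $c_{k+1}=\infty$. For every $a\in E$, the cylinder containing $c_l$ lies in $(c_{l-1},c_{l+1})$. A set which meets the intervals with indices $l$ and $l'\ge l+3$ has points to the left of $c_{l+1}$ and to the right of $c_{l+2}$.
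\end{proof}

This complexity bound holds for all maps $T_a$, $a\in E$, at once. It lets us run, on the parameter space, the argument of the growth lemmas from the theory of billiards (see \cite{cm}).

\begin{Lem}
\label{l.growth}
In the setting of Proposition~\ref{p.main}, the sums $z_n=\sum_{\om\in\PP_n^E}z(\om)$ are bounded.
\end{Lem}

\begin{proof}
Every $\om'=I_{wu}\in\PP_{n+N}^E$ lies in $\om=I_w\in\PP_n^E$, and $z(\om')\le\la^{-N}z(\om)$. For $a\in\om'\cap E$ we have $x_n(a)\in x_n(\om)\cap Z_u(a)$. So if $|x_n(\om)|<\delta$, then $\om$ contains at most three such $\om'$. If $|x_n(\om)|\ge\delta$, it contains at most $p^N$ of them, and $z(\om)\le C|\om|/\delta$ by Lemma~\ref{l.basic}. Therefore
$$
z_{n+N}\le3\la^{-N}z_n+Cp^N|I|/\delta\le\tfrac12z_n+C.
$$
Since $z_0,\dots,z_{N-1}$ are finite, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p.main}}
For $\om\in\PP_n^E$, let $G_n\cap\om$ be the set of regular $a\in\om$ such that
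$$
\dist(x_n(a),\partial x_n(\om))>n^{-4},\qquad\dist(x_j(a),B(a))>n^{-4}\quad(n\le j<n+m).
$$
On an element $\om'$ of $\PP_j$ we have $|x_j'|\ge2L/z(\om')$ and $z(\om')\le1$. Hence $x_j$ and all the functions $x_j-b_i$ expand distances on $\om'$ by a factor at least $1/z(\om')$. The conditions at time $j$ thus remove from $\om'$ a set of measure at most $Cn^{-4}z(\om')$. Since $U_{n+m}\subset U_j$, Lemma~\ref{l.growth} gives $\nu(U_{n+m}\setminus G_n)\le Cmn^{-4}$, and a) follows.

To define $y_n$ we pull back along inverse branches, as is also done in \cite{s1,persson}. Let $a\in G_n\cap I_{wu}$, $\om=I_w$ and $\eta=\la^{-n}$, so that $|a-a_\om|\le\eta$. Let $H_j$ be the closed interval with centre $x_{n+j}(a)$ and radius $M\eta$. If $n$ is so large that $(M+L)\eta<n^{-4}$, then for $j<m$ the rectangle formed by $H_j$ and the parameters between $a$ and $a_\om$ lies in $\Omega_{u_j}$. Hence $T_\om(H_j)$ contains an interval of radius $\la M\eta$ whose centre is within $L\eta$ of $x_{n+j+1}(a)$. As $\la M-L=M$, we get $T_\om(H_j)\supset H_{j+1}$. Therefore
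$$
y_n(a)=\big(T_\om^m|_{Z_u(a_\om)}\big)^{-1}(x_{n+m}(a))
$$
is well defined and satisfies b).

On $G_n\cap I_{wu}$ this map is the restriction of a $C^1$ diffeomorphism between intervals. Different words $u$ give disjoint images, so $y_n$ is injective on $G_n\cap\om$. By b), (ii) and Lemma~\ref{l.basic}~a),
\begin{align*}
|y_n'(a)|&=|\rho_{n+m}(a)|D_n(a)\prod_{j<m}\frac{|T_a'(x_{n+j}(a))|}{|T_\om'(T_\om^jy_n(a))|}\\
&=\big(1+O(m\la^{-\al n})\big)|\rho(a)|D_n(a).
\end{align*}
Let $\psi_\om$ be the density of the image under $x_n$ of the normalized measure $|\rho_n|\,da$ on $\om$. It vanishes outside $x_n(\om)$, and
$$
\psi_\om(x_n(a))=\frac1{D_n(a)\int_\om|\rho_n|}=\frac{1+O(\la^{-n})}{D_n(a)\nu(\om)},\qquad a\in\om.
$$
By Lemma~\ref{l.basic}~c), $\log\psi_\om$ is $\al$-H\"older on $x_n(\om)$ with a uniform constant. For $a\in G_n\cap\om$, the point $y_n(a)$ is within $M\eta$ of $x_n(a)$ and so lies in $x_n(\om)$. Consequently
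$$
|\rho(a)|=\big(1+O(m\la^{-\al n})\big)\,\nu(\om)\,\psi_\om(y_n(a))\,|y_n'(a)|,
$$
and c) follows by a change of variables.

The H\"older bound also gives $\|\psi_\om\|\le C/|x_n(\om)|$. If $\om$ meets $G_n$, this is at most $Cn^4\le n^5$. In any case $\nu(\om)\|\psi_\om\|\le Cz(\om)$ by Lemma~\ref{l.basic}~c), and Lemma~\ref{l.growth} completes the proof of d).\qed

\subsection{Proof of Lemma~\ref{l.stable}}
This is a familiar consequence of uniform spectral bounds (compare \cite{kl,s2}). We give the argument because our maps need not be mixing. Let $a,a'\in E$ and $0<\eta=|a-a'|<1$. If $\dist(T_a^ly,B(a))>(M+L)\La^l\eta$ for all $l<j$, then induction shows that $|T_a^jy-T_{a'}^jy|\le M(\La^j-1)\eta$. Since $\LL^l1\le K$, the remaining points $y$ have measure at most $C\La^j\eta$. With \eqref{eq.osc} we obtain
$$
\int_0^1|\varphi\circ T_a^j-\varphi\circ T_{a'}^j|\,dy\le C(\La^j\eta)^\al.
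$$
Applying \eqref{eq.spectral} to $\psi=1_{R_i}/|R_i|$, we see that the densities of the $\mu_{a,i}$ are bounded in $V_\al$, and that for bounded $f$
$$
\mu_{a,i}(f)=\frac1{q|R_i|}\sum_{j=n}^{n+q-1}\int_{R_i}f\circ T_a^j\,dy+O(\theta^n\|f\|_\infty),
$$
uniformly on $E$. Let $\Gamma_l$ be the covariance of $\varphi$ and $\varphi\circ T_a^l$ under $\mu_{a,i}$. Taking $f=\varphi$ and $f=\varphi\cdot\varphi\circ T_a^l$, we find that $\mu_{a,i}(\varphi)$ and the $\Gamma_l$ with $l\le n+q$ change by at most $C(\theta^n+(\La^{2n}\eta)^\al)$ when $a$ is replaced by $a'$.

The variance $\sigma^2$ is the Ces\`aro limit of $v_k=\Gamma_0+2(\Gamma_1+\dots+\Gamma_k)$, and $v_{k+q}-v_k=O(\theta^k)$ by \eqref{eq.spectral}. So $\sigma^2=q^{-1}\sum_{k=n}^{n+q-1}v_k+O(\theta^n)$, and $\sigma^2$ changes by at most $Cn(\theta^n+(\La^{2n}\eta)^\al)$. It remains to choose $n=\lceil\log(1/\eta)/(4\log\La)\rceil$.\qed

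\section{Proof of Theorem~\ref{t.asip}}
\label{s.asip}

We may assume that $\vep\le1$, and we take $\ka=\vep/3$. The Gaussian variables are constructed block by block, in the spirit of Berkes and Philipp \cite{bp}. Let $\gamma_m$ be the standard Gaussian law on $\real^m$, $m\le\infty$. We use freely that two laws at total variation distance $d$ can be coupled so as to agree with probability $1-d$, and that couplings with a common marginal can be glued together.

\subsection{A coupling on one block}
The hypothesis \eqref{eq.phaseasip} is purely asymptotic, whereas we need a bound on the probability that the coupling fails on a given block. We obtain one by reading \eqref{eq.phaseasip} in a randomly placed window.

Fix $T=T_a$. Let $\bar\sigma$ be the function equal to $\sigma(T,\mu_i,\varphi)$ on $\BB_i$, and for $\xi\in\real^m$, $m=m(n)$, put
$$
\Delta(y,\xi)=\max_{l\le m}\Big|\sum_{j<l}\big(\varphi(T^jy)-\bar\varphi(y)-\bar\sigma(y)\xi_j\big)\Big|.
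$$

\begin{Lem}
\label{l.block}
There is an integer $K'$, depending on $T$, with the following property. If $n\ge K'$ and $\psi$ is a probability density with $\|\psi\|\le n^5$, then there are probability measures $Q_u$ on $\real^m$, indexed by the words of length $m$, such that
\begin{gather}
\label{eq.block1}
\sum_u\Big(\int_{Z_u}\psi\Big)Q_u=\gamma_m,\\
\label{eq.block2}
\sum_u\int_{Z_u}Q_u\{\xi\ ;\ \Delta(y,\xi)>K'r(n^{1+\vep})\}\,\psi(y)\,dy\le K'n^{-\ka/2}.
\end{gather}
\end{Lem}

\begin{proof}
Here $n$ is large and constants may depend on $T$. Let $g$ be the least integer with $\max\{\theta^g,\la^{-\al g}\}\le n^{-6}$. Then $g\le C\log n\le Cr(n^{1+\vep})$.

\smallskip\noindent{\em Step 1: tame cylinders.} Call a cylinder of length $m$ {\em tame} if it lies in one basin up to a null set, and if $\sum_{j<m-g}|\varphi(T^jy)-\varphi(T^jy')|\le1$ for any two of its points $y,y'$. If $y,y'$ lie in the same tame cylinder and outside a fixed null set, then
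\begin{equation}
\label{eq.tame}
|\Delta(y,\xi)-\Delta(y',\xi)|\le Cg\qquad\text{for all }\xi.
\end{equation}
We claim that the other cylinders have total length at most $Cn^{-6}$.

On a cylinder which violates the second requirement, \eqref{eq.osc} shows that the function $\sum_{j<m-g}\osc(\varphi,\la^{j-m},T^jy)$ exceeds $1$ everywhere. The integral of this function over $[0,1]$ is at most $C\la^{-\al g}\le Cn^{-6}$.

Let $A_l$ be the union of the cylinders of length $l$ which do not lie in one basin up to a null set. Each $h_i$ vanishes on a part of positive measure of such a cylinder, so $\mu_i(A_l)\le\int\osc(h_i,\la^{-l},\cdot)\le C\la^{-\al l}$. Take $l=\lfloor m/3\rfloor$. Since $A_m\subset T^{-j}A_l$ for $l\le j<l+q$, \eqref{eq.spectral} gives $|A_m|\le\sum_i\mu_i(A_l)+K\theta^l$, which is exponentially small. This proves the claim.

\smallskip\noindent{\em Step 2: a stationary starting point.} Take $Y$ and $(\xi_j)$ as in \eqref{eq.phaseasip}, with $\mu=\mu_i$. Choose $C_0$ such that the event $\mathcal G$ that, for every $l$, the $l$-th partial sum in \eqref{eq.phaseasip} is at most $C_0r(l+2)$ in modulus has probability at least $1/2$. Let $t=\lfloor n^{1+2\ka}\rfloor$. Condition on $\mathcal G$, choose $\tau$ independently and uniformly in $\{0,\dots,t-1\}$, and set
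$$
Y'=T^\tau Y,\qquad\xi'=(\xi_\tau,\dots,\xi_{\tau+m-1}).
$$
The law of $Y'$ is absolutely continuous, and $\Delta(Y',\xi')\le2C_0r(n^{1+\vep})$ almost surely.

Let $A$ be any union of cylinders of length $m$. Then $\|1_Ah_i\|\le Cp^m$. We apply \eqref{eq.sums} to the functions $1_A-\mu_i(A)$ and $1_Ah_i$, starting the sum at a large multiple of $m$ and bounding each earlier term by $1$. This shows that the partial sums over $l$ of $\operatorname{Cov}_{\mu_i}(1_A,1_A\circ T^l)$ are at most $Cm$ in modulus. Hence
$$
|\operatorname{Prob}(Y'\in A)-\mu_i(A)|\le2\Big\|\frac1t\sum_{j<t}1_A\circ T^j-\mu_i(A)\Big\|_{L^2(\mu_i)}\le C\sqrt{\frac mt}\le Cn^{-\ka/2}.
$$
Disjoint windows of $(\xi_j)$ are independent, so the same estimate shows that the law of $\xi'$ is within $Cn^{-\ka/2}$ of $\gamma_m$ in total variation. We can thus find $Y''$ with law $\mu_i$ and $\xi''$ with law $\gamma_m$ such that, with probability at least $1-Cn^{-\ka/2}$, we have $\xi''=\xi'$ and the points $Y',Y''$ lie in the same tame cylinder. By \eqref{eq.tame},
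\begin{equation}
\label{eq.step2}
\operatorname{Prob}\big(\Delta(Y'',\xi'')>Cr(n^{1+\vep})\big)\le Cn^{-\ka/2}.
\end{equation}

\smallskip\noindent{\em Step 3: the density $\psi$.} Mixing these couplings, we obtain \eqref{eq.step2} for a point $Y''$ with law $\sum_i(\int_{\BB_i}\psi)\mu_i$, while $\xi''$ keeps the law $\gamma_m$. Let $V$ have density $\psi$, and let $\tau'$ be independent of $V$ and uniform in $\{g,\dots,g+q-1\}$. By \eqref{eq.spectral} we can arrange that $T^{\tau'}V=Y''$ with probability at least $1-K/n$. On this event $\Delta(V,\xi'')\le\Delta(Y'',\xi'')+2(g+q)\|\varphi\|_\infty$. So \eqref{eq.step2} holds for $(V,\xi'')$, with a larger constant.

Let $Q_u$ be the law of $\xi''$ given $V\in Z_u$, or $\gamma_m$ if this event is null. Then \eqref{eq.block1} is clear. Given $(V,\xi'')$, draw a new point $\tilde V$ in the cylinder of $V$, with density proportional to $\psi$. The left side of \eqref{eq.block2} is the probability that $\Delta(\tilde V,\xi'')>K'r(n^{1+\vep})$. The cylinder of $V$ is tame with probability at least $1-C/n$, so \eqref{eq.block2} follows from \eqref{eq.tame}.
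\end{proof}

\subsection{Joining the blocks}
We return to the setting of Proposition~\ref{p.main}. Splitting $E$ into countably many parts beforehand, we may assume that one $K'$ works for all $a\in E$. Take $n_0$ large and put $n_{k+1}=n_k+m(n_k)$, so that $n_{k+1}\ge n_k^{1+\ka}$.

Let $n=n_k$ and $\om=I_w\in\PP_n$. To each $\om'=I_{wu}\in\PP_{n+m}$ we assign a probability measure $\tilde Q_{\om'}$ on $\real^m$ in such a way that
\begin{equation}
\label{eq.martingale}
\sum_{\om'\subset\om}\nu(\om')\tilde Q_{\om'}=\nu(\om)\gamma_m.
\end{equation}
If $\om$ does not meet $G_n$, we take $\tilde Q_{\om'}=\gamma_m$. Otherwise let $Q_u$ be given by Lemma~\ref{l.block} for $T_\om$ and $\psi_\om$, and put
$$
c(\om')=\frac{\nu(\om'\cap G_n)}{(1+1/n)\nu(\om')}\in[0,1).
$$
By Proposition~\ref{p.main}~b) and c), $c(\om')\nu(\om')\le\nu(\om)\int_{Z_u(a_\om)}\psi_\om$. By \eqref{eq.block1}, the measure $\nu(\om)\gamma_m-\sum_{\om'}c(\om')\nu(\om')Q_u$ is therefore non-negative. Its mass is $\sum_{\om'}(1-c(\om'))\nu(\om')>0$. If $Q_\om^*$ is its normalization, then
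$$
\tilde Q_{\om'}=c(\om')Q_u+(1-c(\om'))Q_\om^*
$$
satisfies \eqref{eq.martingale}.

For regular $a$, let $\QQ_a$ be the following law of a sequence $(\xi_j)_{j\ge0}$. The first $n_0$ terms and the blocks $\xi^{(k)}=(\xi_j)_{n_k\le j<n_{k+1}}$ are independent. The first $n_0$ terms have law $\gamma_{n_0}$, and $\xi^{(k)}$ has law $\tilde Q_{\om'}$, where $a\in\om'\in\PP_{n_{k+1}}$. Consider a product of bounded functions of finitely many blocks, and integrate out the blocks one at a time with \eqref{eq.martingale}, beginning with the last. This gives
\begin{equation}
\label{eq.gauss}
\int_I\QQ_a\,d\nu(a)=\nu(I)\gamma_\infty.
\end{equation}

Write $\Delta_\om$ for the function $\Delta$ of the map $T_\om$. With $n=n_k$ and $a\in\om\in\PP_n$, consider the event
$$
a\in U_{n+m}\cap G_n\quad\text{and}\quad\Delta_\om(y_n(a),\xi^{(k)})>K'r(n^{1+\vep}).
$$
By Proposition~\ref{p.main} and \eqref{eq.block2}, its measure for $d\QQ_a\,d\nu(a)$ is at most
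$$
\sum_{\om'\in\PP^E_{n+m}}(1-c(\om'))\nu(\om')+2\nu(I)K'n^{-\ka/2}.
$$
The sum is at most $\nu(U_{n+m}\setminus G_n)+\nu(I)/n$. So the whole expression is $O(n_k^{-\ka/2})$, which is summable in $k$. Next, by \eqref{eq.osc} and Proposition~\ref{p.main}~b), on $G_n$ we have
$$
\sum_{j<m}|\varphi(x_{n+j}(a))-\varphi(T_\om^jy_n(a))|\le\sum_{j<m}\osc(\varphi,2M\la^{-n},T_\om^jy_n(a)).
$$
By \eqref{eq.switch}, the integral of the right side over $G_n$ is at most $Cm\la^{-\al n}$, which is summable too. By Section~\ref{ss.end} and Lemma~\ref{l.stable}, for $a\in E$ outside a null set the values of $\bar\varphi$ and $\bar\sigma$ at $y_n(a)$, taken for $T_\om$, converge exponentially fast in $n$ to $\mu_a(\varphi)$ and $\sigma_a$. Finally $\xi_j=O(j)$ almost surely, by \eqref{eq.gauss}.

We combine these facts with the Borel--Cantelli lemma. For all $a\in E$ outside a null set, $\QQ_a$-almost surely and for all large $k$,
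$$
\max_{n_k<l\le n_{k+1}}\Big|\sum_{j=n_k}^{l-1}\big(\varphi(x_j(a))-\mu_a(\varphi)-\sigma_a\xi_j\big)\Big|\le K'r(n_k^{1+\vep})+1.
$$
Since $r(t)/\log t$ is non-decreasing and $\log n_k$ grows geometrically, the sum of these bounds up to the index $k$ is $O(r(n_k^{1+\vep}))$. Thus \eqref{eq.asip} holds $\QQ_a$-almost surely for these $a$.

\subsection{Joining the parameter sets}
We have constructed countably many kernels $\QQ_a^l$, $l\ge1$, one for each interval from Section~\ref{ss.reduction} and each set $E$ in it. Let $F_l$ be the set of parameters in the corresponding interval for which \eqref{eq.asip} holds $\QQ_a^l$-almost surely. It is Lebesgue measurable, because $\mu_a$, being a limit of empirical measures, depends measurably on $a$, and hence so do $\mu_a(\varphi)$ and $\sigma_a$. The sets $F_l$ cover almost all transversal parameters.

Draw $a$ with law $P$, and then draw $\xi'$ with law $\QQ_a^l$, where $l$ is minimal with $a\in F_l$. By \eqref{eq.gauss}, the law of $\xi'$ is absolutely continuous with respect to $\gamma_\infty$. By Kolmogorov's zero-one law, it agrees with $\gamma_\infty$ on the tail $\sigma$-algebra. Goldstein's theorem \cite{goldstein} states that two laws of real sequences which agree on the tail $\sigma$-algebra admit a coupling under which the sequences almost surely coincide from some index on. So there is a sequence $\xi$ with law $\gamma_\infty$ such that $\xi_j=\xi_j'$ for all large $j$, and \eqref{eq.asip} holds for it. (For a single map, the invariance of the ASIP under a change of the initial measure is studied in \cite{korepanov}.) This proves Theorem~\ref{t.asip}.\qed

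\section{Proof of Theorem~\ref{t.order}}
\label{s.order}

We compare $X$ with curves of constant itinerary. Finite order contact between such curves was used by Hochman \cite[Section~5.4]{hochman} for self-similar sets. For transversality at almost every parameter in analytic families of smooth unimodal maps, see \cite{am}. In this section \eqref{eq.normal} is not assumed.

It is enough to work on a small compact interval $J\subset I$. Extend each branch to a $C^\infty$ map on $J\times\real$, by interpolating its $x$-derivative with a constant outside a small neighbourhood of $\overline{\Omega}_i$. This can be done so that the inverse branches $g_i(t,\cdot):\real\to\real$ satisfy $\La_0^{-1}\le|\partial_yg_i|\le\la_0^{-1}$ for some $1<\la_0\le\La_0$. On the space of bounded functions of the infinite words $\w$, the map
$$
(y_\w)_\w\longmapsto\big(g_{w_0}(t,y_{\w^1})\big)_\w,\qquad\text{where }\w^n=w_nw_{n+1}\dots,
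$$
is a uniform contraction and is $C^\infty$ in $(t,y)$. By the implicit function theorem its fixed point $(\pi_\w(t))_\w$ is $C^\infty$ in $t$. So the derivatives of any given order of the functions $\pi_\w$ are bounded on $J$, uniformly in $\w$. If $a$ is regular with itinerary $\w$, then $x_n(a)=\pi_{\w^n}(a)$ for all $n$, since the inverse branches contract. We put $F_a=X-\pi_\w$.

Let $w$ be a word of length $n$, let $g_w=g_{w_0}\circ\dots\circ g_{w_{n-1}}$ (composed in the variable $y$), and let $f_1,f_2$ be smooth functions of $t$. Then
\begin{equation}
\label{eq.product}
g_w(t,f_1(t))-g_w(t,f_2(t))=A(t)\big(f_1(t)-f_2(t)\big),\qquad0<|A|\le\la_0^{-n}.
\end{equation}
Here $A$ is a product of $n$ smooth factors. The $j$-th factor is the mean of $\partial_yg_{w_j}(t,\cdot)$ between the images of $f_1(t)$ and $f_2(t)$ under $g_{w_{j+1}\dots w_{n-1}}$.

\begin{Lem}
\label{l.order}
The order $k(a)$ equals the order of vanishing of $F_a$ at $a$.
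\end{Lem}

\begin{proof}
Near $a$, \eqref{eq.product} gives $F_a=A\cdot(x_n-\pi_{\w^n})$. Suppose that $F_a^{(l)}(a)=0$ for all $l<k$. Then $x_n^{(l)}(a)=\pi_{\w^n}^{(l)}(a)$ for $l<k$, and
$$
x_n^{(k)}(a)=\pi_{\w^n}^{(k)}(a)+F_a^{(k)}(a)/A(a).
$$
This is unbounded in $n$ exactly when $F_a^{(k)}(a)\ne0$.
\end{proof}

Fix $k\ge2$ and $N\ge1$. The functions $F_a$ are bounded in $C^{k+1}$. So the parameters of order $k$ in $J$ form a countable union of $N$-uniform sets $E$, on each of which $|F_a^{(k)}(a)|\ge2c$ for some $c>0$, and whose diameter is so small that
$$
|F_a^{(k-1)}(a')|\ge c|a-a'|,\qquad a,a'\in E.
$$
Let $a,a'\in E$ have itineraries $\w,\vv$ which agree in the first $n$ symbols. By \eqref{eq.product},
$$
F_a-F_{a'}=\pi_\vv-\pi_\w=A\cdot d,\qquad d=\pi_{\vv^n}-\pi_{\w^n}.
$$
The factors of $A$ are bounded away from zero. In this case their derivatives, like those of $d$, are uniformly bounded. Hence $|A^{(l)}|\le Cn^l|A|$ for $l\le k$. Since $F_{a'}$ vanishes to order $k$ at $a'$, and $F_a$ vanishes to order at least two at $a$, we obtain
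\begin{gather*}
c|a-a'|\le|(Ad)^{(k-1)}(a')|\le Cn^k|A(a')|,\\
|A(a')d(a')|=|F_a(a')|\le C|a-a'|^2.
\end{gather*}
It follows that $|a-a'|\le Cn^k\la_0^{-n}$ and $|d(a')|\le Cn^{2k}\la_0^{-n}$. Therefore
$$
|x_n(a')-x_n(a)|\le|d(a')|+|\pi_{\w^n}(a')-\pi_{\w^n}(a)|\le Cn^{2k}\la_0^{-n}.
$$
So for large $n$, each set $x_n(E\cap I_w)$, $I_w\in\PP_n$, has diameter less than the number $\delta$ of Lemma~\ref{l.three}. Then $I_w$ contains at most three elements of $\PP_{n+N}$ which meet $E$. Thus $E$ is covered by at most $C3^{n/N}$ sets $E\cap I_w$, each of diameter at most $Cn^k\la_0^{-n}$, and
$$
\dim_HE\le\frac{\log3}{N\log\la_0}.
$$
The same bound holds for the set of all parameters of order $k$ in $J$. Since $N$ is arbitrary, the first assertion follows.

Now let the family be analytic, and let $a$ be regular with itinerary $\w$. The maps $g_{w_j}$ are holomorphic and uniformly bounded on complex neighbourhoods of a fixed size of the points $(a,x_{j+1}(a))$. By the analytic implicit function theorem in $\ell^\infty$, the functions $\pi_{\w^j}$, $j\ge0$, are analytic on a common neighbourhood of $a$. If $k(a)=\infty$, then $F_a$ vanishes near $a$ by Lemma~\ref{l.order}. By \eqref{eq.product}, the germ of $x_j$ at $a$ is then that of $\pi_{\w^j}$, for every $j$.\qed

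\section{$\be$-transformations and monotone families}
\label{s.examples}

\subsection{Proof of Theorem~\ref{t.beta}}
The point $\be^{-j}$ is mapped to the fixed point $0$, so it is never typical. Conversely, suppose that $X$ is none of these functions. Then there is no bounded sequence of integers $d_j\ge0$ with
\begin{equation}
\label{eq.digits}
X(t)=\sum_{j\ge1}d_jt^{-j}\qquad\text{for all }t>1.
\end{equation}
Indeed, letting $t\to1$ would give $\sum d_j\le1$, and $X>0$ would force exactly one $d_j$ to be $1$.

Between consecutive integers the family is analytic, with inverse branches $(y+d)/t$. So the functions $\pi_\w$ are series as in \eqref{eq.digits}. If $\be$ is not regular, then $X(\be)$ has a finite $\be$-expansion. This means that $\be$ solves one of countably many analytic equations, none of which is an identity. Hence all but countably many $\be$ are regular. If a regular $\be$ had infinite order, then Lemma~\ref{l.order} and analytic continuation would give \eqref{eq.digits}. By Theorem~\ref{t.order}, a.e.\ $\be$ is transversal, and Theorem~\ref{t.main} applies.\qed

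\subsection{Proof of Theorem~\ref{t.translation}}
We use the sign argument from \cite[Section~5]{s1}.

\begin{Cor}
\label{c.monotone}
Assume (i) and (ii). Suppose that $T_a'>0$ and $\partial_aT_a>0$ on each $\Omega_i$, that the $b_i$ are non-increasing, that $X'\ge0$, and that $X(a)\notin B(a)$ for a.e.\ $a$. Then a.e.\ parameter is transversal, so Theorem~\ref{t.main} and Corollary~\ref{c.asip} apply to almost all of $I$.
\end{Cor}

\begin{proof}
Wherever the derivatives are defined, $x_1'>0$ and $x_{j+1}'\ge\la x_j'$. So every regular parameter is transversal. For $j\ge1$, the functions $x_j-b_i$ are strictly increasing on each component of each element of $\PP_j$, and thus have only countably many zeros in these sets. Hence a.e.\ parameter is regular.
\end{proof}

For $T_a(x)=f(x)+a\bmod1$, the inner partition points solve $f(b)+a\in\mathbb Z$, so they decrease with $a$. Put $X(a)=T_a(x)$. Near every parameter outside a discrete set, (i) and (ii) hold and $X'=1$. In particular $X(a)\in B(a)$ for only countably many $a$. Corollary~\ref{c.monotone} now gives Theorem~\ref{t.translation}.\qed

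\begin{Rem}
Corollary~\ref{c.monotone} also covers the expanding families $T_a(x)=T(ax)$ with increasing branches, for $X>0$ with $X'\ge0$. In \cite{s1} every branch of $T$ has to start at $0$, and in \cite[Corollary~1]{persson} the images of the branches have to contain a common interval. Neither restriction is needed.
\end{Rem}

\appendix
\section{The invariance principle for a single map}

The following lemma is a consequence of known results. We include the reduction because we assume neither mixing nor uniqueness of the a.c.i.p. The inducing construction is of a standard kind; compare \cite{eslami}.

\begin{Lem}
\label{l.app}
Let $T=T_a$ and let $\mu_i$ be an ergodic a.c.i.p.\ of $T$. Then $(T,\mu_i,\varphi)$ satisfies the ASIP with rate $\log^2t$ if $\varphi$ is piecewise H\"older, and with rate $t^\gamma\log t$, for any $\gamma>1/4$, if $\varphi\in V_\al$.
\end{Lem}

\begin{proof}
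Let $\varphi$ be piecewise H\"older. Add its discontinuities to the partition points, and regard $T$ as a map of the disjoint union of the closed partition intervals, on which $\varphi$ is H\"older. In this setting \cite[Theorem~1.6]{cdkm} gives the following. Suppose that an interval $Y$ is partitioned, up to a null set, into intervals $Y_l$, that $Y_l$ lies in a cylinder of length $\tau_l\ge1$ and $T^{\tau_l}(Y_l)=Y$, and that $\sum_{\tau_l>n}|Y_l|$ decays exponentially. Then H\"older functions satisfy the ASIP with rate $\log^2t$ for the a.c.i.p.\ obtained from the induced map. (The expansion and distortion hypotheses of \cite{cdkm} hold for every branch of every iterate of $T$. Aperiodicity and $\sigma>0$ are not required.) If $Y\subset\BB_i$ up to a null set, this a.c.i.p.\ is $\mu_i$.

To construct $Y$, take $N$ with $\la^N\ge4$, and let $\YY$ be the set of non-empty cylinders of length $N$. Let $H$ be an open interval inside an element of $\YY$. Up to finitely many points, $T^N(H)$ consists of some full elements of $\YY$ and at most two proper subintervals of elements. Stop the points which land in the full elements, and repeat the procedure with the leftover intervals. After $k$ rounds, the points of $H$ not yet stopped form at most $2^k$ intervals, each of length at most $4^{-k}$.

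Doing this for all $H\in\YY$, we obtain a map $\hat T=T^{t}$, defined almost everywhere, whose stopping time $t$ has exponential tails and whose branches map onto elements of $\YY$. Doing it for a small interval $H\subset R_i$, we see that some element of $\YY$ lies in $\BB_i$ up to a null set. Draw an arrow $H\to H'$ if a branch of $\hat T$ leads from $H$ onto $H'$. No arrow leaves the set of elements lying in $\BB_i$, so this set contains a closed strongly connected class. Let $Y$ belong to this class.

By bounded distortion, whatever the past branches, an orbit starting in $Y$ visits $Y$ within the next $\#\YY$ steps of $\hat T$ with conditional probability bounded below. So the first return time $k(y)$ to $Y$ satisfies $|\{k>l\}|\le Ce^{-cl}$. Bounded distortion also gives $\int_Y\exp(c\sum_{j<l}t\circ\hat T^j)\,dy\le C^l$ if $c>0$ is small. For $\tau=\sum_{j<k}t\circ\hat T^j$ we conclude that
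$$
|\{y\in Y\ ;\ \tau>n\}|\le Ce^{-cl}+C^le^{-cn}.
$$
Taking for $l$ a small multiple of $n$ gives the exponential decay. The intervals $Y_l$ are the domains of the branches of this return map.

Now let $\varphi\in V_\al$. We use \cite[Theorem~2.1 and Proposition~2.3]{gouezel}: a bounded observable satisfies the ASIP with any exponent $\gamma>1/4$ if, on some Banach space containing the invariant density, the transfer operator has a simple eigenvalue $1$ and a spectral gap, and the twisted operators depend continuously on the twist. The measure $\mu_i$ is the average of finitely many ergodic a.c.i.p.'s of $T^q$, which $T$ permutes cyclically. Fix one of them, and consider the functions in $V_\al$ which vanish outside its basin for $T^q$. On this space $\LL^q$ has the required spectrum by \cite{keller}. The twisted operators $\psi\mapsto(\LL e^{\mathrm{i}v\varphi})^q\psi$ are continuous in $v\in\real$, since multiplication is continuous in $V_\al$.

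So the ASIP holds for $T^q$ and the observable $\sum_{j<q}\varphi\circ T^j$ on each of the cyclic components, with mean $q\mu_i(\varphi)$ and variance $q\sigma^2$. Splitting each Gaussian variable into $q$ independent summands and filling in the intermediate times adds an error $O(\log n)$. Averaging over the components completes the proof.
\end{proof}

\end{document}
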